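\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,textwidth=15.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{eucal}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
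\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\tu}{\mathbf{1}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Enr}{\mathrm{Enr}}
\newcommand{\Mark}{\mathrm{Mark}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\FunL}{\mathrm{Fun}^{\mathrm{L}}_{\mV}}
\newcommand{\uFun}{\underline{\mathrm{Fun}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\PrV}{\mathrm{Pr}_{\mV}}
\newcommand{\PrVk}{\mathrm{Pr}_{\mV}^{\kappa}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{The higher algebra of weighted colimits via marked modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

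\begin{document}

\begin{abstract}
We give a short proof of a theorem of Heine: for every presentably
$\bE_{k+1}$-monoidal $\infty$-category $\mV$ and every set $\mH$ of small
$\mV$-weights, the small $\mV$-enriched $\infty$-categories with $\mH$-weighted
colimits form a presentably $\bE_k$-monoidal $\infty$-category, whose internal hom
consists of the enriched functors preserving these colimits. We embed this
$\infty$-category into the $\infty$-category of presentable $\mV$-modules marked by a
subcategory closed under $\mH$-weighted colimits, and we show that the image is
generated under colimits by the free cocompletions. Presentability and the tensor
product are then inherited from modules. As applications we recover the monoidality of
enriched presheaves, the universal way of adjoining weighted colimits, and the version
of the theorem for an arbitrary $\infty$-operad.
\end{abstract}

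\maketitle
\tableofcontents

\section{Introduction}

Lurie derives the smash product of spectra from a tensor product of
$\infty$-categories. The general construction behind it starts with a set $\mK$ of
small $\infty$-categories and produces a presentably symmetric monoidal structure on
the $\infty$-category $\Cat_\infty(\mK)$ of small $\infty$-categories with
$\mK$-indexed colimits \cite[Corollary 4.8.1.4, Lemma 4.8.4.2]{HA}. One works with it
through two properties:
\begin{enumerate}
\item Morphisms out of a tensor product are functors of two variables that preserve
$\mK$-indexed colimits in each variable.
\item The internal hom is the $\infty$-category of functors that preserve
$\mK$-indexed colimits.
\end{enumerate}

For categories enriched in $\mV$, the shape of a colimit is a \emph{weight}: a small
$\mV$-enriched category $\mJ$ together with an enriched presheaf $W$ on $\mJ$. The
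corresponding tensor product of ordinary enriched categories is due to Kelly
\cite[\S 6.5]{Kelly}. Heine \cite[Theorem 1.2]{HeineW} established it for enriched
$\infty$-categories. Write $\Enr_\mV(\mH)$ for the $\infty$-category of small
$\mV$-enriched $\infty$-categories that admit colimits for all weights in $\mH$, with
the enriched functors preserving these colimits as morphisms.

\begin{theorem}[Theorems \ref{tensor} and \ref{closed}]\label{main}
Let $0\le k\le\infty$, let $\mV$ be a presentably $\bE_{k+1}$-monoidal
$\infty$-category and let $\mH$ be a set of small $\mV$-weights. Then $\Enr_\mV(\mH)$
carries a presentably $\bE_k$-monoidal structure. For $k\ge1$ the internal hom from
$\mC$ to $\mD$ is the $\mV$-enriched $\infty$-category of $\mV$-enriched functors
$\mC\to\mD$ that preserve $\mH$-weighted colimits.
\end{theorem}

The analogue of property (1) holds as well (Proposition \ref{multi}).

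Heine's proof is carried out in the theory of weakly bienriched $\infty$-categories
\cite{HeineB}. He adjoins weighted colimits in several variables at once, builds a
monoidal $\infty$-category of enriched $\infty$-categories with distinguished cocones,
and localizes it. Accessibility of the localization requires a computation of filtered
colimits of enriched $\infty$-categories. Closedness requires a study of weighted
colimits in enriched functor $\infty$-categories.

The purpose of this paper is to prove Theorem \ref{main} without any of these steps.
From enriched $\infty$-category theory we use only the enriched Yoneda lemma, the
universal property of enriched presheaves, and the presentability of the
$\infty$-category $\Enr_\mV$ of all small $\mV$-enriched $\infty$-categories (Theorem
\ref{yoneda}). We do not assume a tensor product on $\Enr_\mV$. The remaining input is
Lurie's tensor product of presentable modules (Theorem \ref{modules}).

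A \emph{marked module} is a pair $(\mM,X)$ of a presentable $\mV$-module $\mM$ and a
small full subcategory $X\subset\mM$ closed under $\mH$-weighted colimits. We bound
the size of marked modules by a fixed cardinal and write $\Mark_\mH$ for their
$\infty$-category. The proof follows the dictionary below. Here $\mP(\mA)$ denotes
enriched presheaves, $\mP_\mH(\mC)\subset\mP(\mC)$ denotes the presheaves that take
$\mH$-weighted colimits to limits, and $\cl{-}$ denotes closure under $\mH$-weighted
colimits.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Enriched $\infty$-categories & Marked modules\\ \hline
$\mC$ with $\mH$-weighted colimits & $(\mP_\mH(\mC),\mC)$\\ \hline
functors preserving these colimits & linear left adjoints preserving the markings\\ \hline
the free cocompletion of $\mA$ & $(\mP(\mA),\cl{\mA})$\\ \hline
the tensor product & $(\mM\ot_\mV\mN,\cl{X\boxtimes Y})$\\ \hline
\end{tabular}
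\end{center}

\vspace{1mm}
There are three steps:
\begin{enumerate}
\item A marking is merely a set of equivalence classes of objects. So $\Mark_\mH$
inherits a presentably $\bE_k$-monoidal structure from modules, with no further
coherence to construct (Proposition \ref{markmon}).
\item The assignment $\mC\mapsto(\mP_\mH(\mC),\mC)$ is a fully faithful left adjoint
$\Enr_\mV(\mH)\to\Mark_\mH$ (Proposition \ref{coreflect}).
\item Its image is generated under colimits by a set of free objects
$(\mP(\mA),\cl{\mA})$ (Proposition \ref{generation}).
\end{enumerate}
The third step gives both presentability and the tensor product, because a tensor
product of free objects is free. Forgetting the markings we obtain:

\begin{corollary}[Corollary \ref{presheaves}]
The functor $\mP_\mH\colon\Enr_\mV(\mH)\to\LMod_\mV(\PrL)$ is $\bE_k$-monoidal.
\end{corollary}

For $\mH=\emptyset$ this is \cite[Corollary 1.7]{HeineW}. We also deduce Heine's
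theorem on adjoining weighted colimits (Corollary \ref{adjoin}), the functoriality in
$\mH$ (Corollary \ref{change}) and the extension from $\bE_k$ to any small
$\infty$-operad (Corollary \ref{operads}).

The closest earlier work is that of Reutter and Zetto \cite{RZ}, from which we take the
idea and the name of marked modules. They identify enriched $\infty$-categories with
presentable modules marked by atomic generators, and they obtain the tensor product on
$\Enr_\mV$ in this way. This is essentially our construction for $\mH=\emptyset$. They
also show that it agrees with the tensor product of Gepner--Haugseng
\cite{GH,Haugseng}. Lemma \ref{recognition} and Corollary \ref{tensorP} are versions of
their results, for which we include the short proofs. Forming a closure of the
representables inside a localization of presheaves goes back to Kelly
\cite[Chapter 6]{Kelly}, and for $\infty$-categories to Lurie
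\cite[Proposition 5.3.6.2]{HTT}. Construction \ref{mark} treats markings as Heine
treats sets of cocones. What we add is to allow markings that need neither be atomic
nor generate, and to recover $\Enr_\mV(\mH)$ among the closed markings by steps (2)
and (3).

\subsection{Notation and terminology}
Sets and cardinals are small, and so are the colimits in a cocomplete
$\infty$-category. Full subcategories are closed under equivalence, and we identify
them with their collections of objects. We write
\begin{itemize}
\item $\Map$ for mapping spaces and $\Mor$ for morphism objects in $\mV$,
\item $\mE^\kappa$ for the $\kappa$-compact objects of $\mE$,
\item $\PrL$ for presentable $\infty$-categories and left adjoints, and $g^R$ for the
right adjoint of $g$,
\item $\PrL_\kappa\subset\PrL$ for the $\kappa$-compactly generated
$\infty$-categories and the left adjoints that preserve $\kappa$-compact objects.
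\end{itemize}
An $\bE_k$-monoidal $\infty$-category is \emph{presentably $\bE_k$-monoidal} if it is
presentable and its tensor product preserves colimits in each variable. Throughout, $k$,
$\mV$ and $\mH$ are as in Theorem \ref{main}. Statements about binary tensor products
of modules or about internal homs are to be omitted when $k=0$.

\section{Enriched $\infty$-categories and presentable modules}

In this section we state the results that we quote and draw some standard consequences.

\subsection{Generators}

\begin{lemma}\label{gen}
Let $\mE$ be a locally small cocomplete $\infty$-category, $\lambda$ a regular cardinal
and $\mG$ a set of $\lambda$-compact objects. Let $\mE_\mG$ be the closure of $\mG$
under colimits.
\begin{enumerate}
\item The $\infty$-category $\mE_\mG$ is presentable and $\lambda$-compactly generated.
Its $\lambda$-compact objects arise from $\mG$ by $\lambda$-small colimits and
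retracts. The inclusion $\mE_\mG\subset\mE$ has a right adjoint.
\item If the functors $\Map(G,-)$ for $G\in\mG$ are jointly conservative, then
$\mE_\mG=\mE$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure $\mG'$ of $\mG$ under $\lambda$-small colimits is small and consists of
$\lambda$-compact objects. The functor $\Ind_\lambda(\mG')\to\mE$ is therefore fully
faithful and preserves colimits \cite[5.3.5.11, 5.5.1.9]{HTT}, so its image is
$\mE_\mG$. This gives (1), by \cite[5.4.2.4]{HTT} and the adjoint functor theorem
\cite[5.5.2.9, 5.5.2.10]{HTT}. Each $\Map(G,-)$ inverts the counit, which gives (2).
\end{proof}

If $\mE$ is presentable, every set $\mG$ of objects satisfies the hypothesis for some
$\lambda$.

\subsection{Presentable modules}

\begin{notation}
Let $\PrV:=\LMod_\mV(\PrL)$. We call its objects \emph{modules}. It is an
$(\infty,2)$-category, with $\infty$-categories of morphisms $\FunL(\mM,\mN)$. For a
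small $\infty$-category $K$ let $\mV[K]:=\Fun(K^\op,\mV)$ be the free module on $K$, so
that $\FunL(\mV[K],\mN)\simeq\Fun(K,\mN)$. In particular an object $m\in\mM$ is the same
as a morphism $(-)\ot m\colon\mV\to\mM$. We denote its right adjoint by $\Mor(m,-)$.
Every morphism $g$ of $\PrV$ satisfies $\Mor(gm,n)\simeq\Mor(m,g^Rn)$.
\end{notation}

\begin{notation}\label{admissible}
Let $\kappa$ be an uncountable regular cardinal such that $\mV$ is $\kappa$-compactly
generated and $\mV^\kappa$ contains the unit and is closed under the tensor product.
Every sufficiently large regular cardinal has this property. Indeed, if $\mV$ is
$\kappa_0$-compactly generated, then by Lemma \ref{gen} it suffices that
$\kappa\geq\kappa_0$ and that the unit and the products of two $\kappa_0$-compact
objects are $\kappa$-compact. We set $\PrVk:=\LMod_\mV(\PrL_\kappa)$.
\end{notation}

The $\infty$-category $\PrL_\kappa$ is presentably symmetric monoidal, and its inclusion
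into $\PrL$ is symmetric monoidal and preserves colimits
\cite[5.3.2.9, 5.3.2.11]{HA}. Lurie's theory of modules
\cite[4.2.3.5, 4.2.3.7, 4.8.5.16, 5.1.2.2]{HA} gives the first two parts of the next
theorem. The third is the tensor--hom adjunction for bimodules in $\PrL$.

\begin{theorem}[Lurie]\label{modules}\leavevmode
\begin{enumerate}
\item Both $\PrV$ and $\PrVk$ are cocomplete. Their colimits are computed in $\PrL$,
hence as limits of the diagrams of right adjoints. The $\infty$-category $\PrVk$ is
presentable.
\item The relative tensor product $\ot_\mV$ makes the inclusion $\PrVk\subset\PrV$ an
$\bE_k$-monoidal functor of $\bE_k$-monoidal $\infty$-categories with unit $\mV$. In
each variable $\ot_\mV$ preserves colimits and is a functor of
$(\infty,2)$-categories.
\item The functor $(-)\ot_\mV\mM$ on $\PrV$ has a right adjoint $\Hom(\mM,-)$. The
module $\Hom(\mM,\mN)$ is $\FunL(\mM,\mN)$, with the objectwise $\mV$-action provided by
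the $\bE_2$-structure of $\mV$.
\end{enumerate}
\end{theorem}

For $k=1$ there is a second internal hom, right adjoint to $\mM\ot_\mV(-)$. All
statements about internal homs below hold for either side, with the same proofs.

\begin{notation}
For $m\in\mM$ and $n\in\mN$ let $m\boxtimes n$ be the object
$\mV\simeq\mV\ot_\mV\mV\to\mM\ot_\mV\mN$. Both $m\boxtimes(-)$ and $(-)\boxtimes n$ are
morphisms of $\PrV$. The objects $m\boxtimes n$ generate $\mM\ot_\mV\mN$ under colimits,
since this module is the realization of the bar construction.
\end{notation}

\begin{definition}
An object $m$ of a module $\mM$ is \emph{atomic} if $(-)\ot m\colon\mV\to\mM$ has a right
adjoint in the $(\infty,2)$-category $\PrV$, that is, if $\Mor(m,-)$ preserves colimits
and the $\mV$-action. A set $X$ of objects \emph{generates} $\mM$ if its closure under
colimits and the $\mV$-action is $\mM$.
\end{definition}

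\begin{remark}\label{generates}
By Lemma \ref{gen}, applied to the objects $v\ot x$ with $v\in\mV^\kappa$ and $x\in X$,
the set $X$ generates $\mM$ if and only if the functors $\Mor(x,-)$ for $x\in X$ are
jointly conservative. In this case a $2$-morphism of $\PrV$ between morphisms out of
$\mM$ is invertible as soon as its components at $X$ are.
\end{remark}

\begin{lemma}\label{box}
If $X$ generates $\mM$ and $X'$ generates $\mM'$, then $X\boxtimes X'$ generates
$\mM\ot_\mV\mM'$. If $x$ and $x'$ are atomic, so is $x\boxtimes x'$.
\end{lemma}

\begin{proof}
Consider the closure of $X\boxtimes X'$ under colimits and the action. For $x'\in X'$ it
contains all $m\boxtimes x'$, because $(-)\boxtimes x'$ is a morphism of $\PrV$. For the
same reason it then contains all $m\boxtimes m'$, so it is everything. The morphism
$x\boxtimes x'$ is the composite of $x\ot_\mV\mV$ and $\mM\ot_\mV x'$. Both have right
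adjoints in $\PrV$, as functors of $(\infty,2)$-categories preserve adjunctions.
\end{proof}

\begin{lemma}\label{compact}\leavevmode
\begin{enumerate}
\item If a module $\mM$ is generated by a set $X$ of atomic objects, then $\mM\in\PrVk$
and $X\subset\mM^\kappa$.
\item Let $\mM,\mN\in\PrVk$ and let $X\subset\mM^\kappa$ generate $\mM$. Every morphism
$g\colon\mM\to\mN$ of $\PrV$ with $g(X)\subset\mN^\kappa$ belongs to $\PrVk$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the objects $v\ot x$ with $v\in\mV^\kappa$ and $x\in X$ are
$\kappa$-compact; for (1) use $\Map(v\ot x,-)\simeq\Map(v,\Mor(x,-))$. They generate
$\mM$ under colimits. By Lemma \ref{gen}, $\mM$ is $\kappa$-compactly generated and
$\mM^\kappa$ arises from them by $\kappa$-small colimits and retracts. Hence the action
of $\mV^\kappa$ preserves $\mM^\kappa$, and in (2) we have
$g(\mM^\kappa)\subset\mN^\kappa$.
\end{proof}

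\subsection{Enriched presheaves}
We say \emph{$\mV$-category} and \emph{$\mV$-functor} for $\mV$-enriched
$\infty$-category and $\mV$-enriched functor. The models of Lurie, Gepner--Haugseng and
Hinich are equivalent (see \cite{HeineE} and \cite[\S 2]{BenMoshe}), and we may use any
of them. We write $\Fun_\mV(\mC,\mD)$ for the $\infty$-category of $\mV$-functors. If
$\mD\subset\mD'$ is a full subcategory, then $\Fun_\mV(\mC,\mD)$ is the full subcategory
of $\Fun_\mV(\mC,\mD')$ on the $\mV$-functors with values in $\mD$.

\begin{theorem}[Gepner--Haugseng, Hinich, Heine]\label{yoneda}\leavevmode
\begin{enumerate}
\item The $\infty$-category $\Enr_\mV$ of small $\mV$-categories is presentable
\cite[\S 5.4]{GH}.
\item Every module $\mM$ is a $\mV$-category with morphism objects $\Mor(-,-)$,
functorially in $\mM\in\PrV$ \cite[Corollary 6.13]{HeineE}.
\item For every $\mC\in\Enr_\mV$ there are a module $\mP(\mC)$ and a fully faithful
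$\mV$-functor $\y\colon\mC\to\mP(\mC)$. The objects $\y c$ are atomic and generate
$\mP(\mC)$. For every module $\mN$, restriction along $\y$ is an equivalence
$\FunL(\mP(\mC),\mN)\simeq\Fun_\mV(\mC,\mN)$. See \cite[\S 6.2]{HinichY},
\cite[6.4.4]{HinichC} and \cite[\S\S 2, 5]{BenMoshe}.
\end{enumerate}
\end{theorem}

\begin{notation}
We regard $\mC$ as a full subcategory of $\mP(\mC)$. By Lemma \ref{compact} we have
$\mP(\mC)\in\PrVk$. The extension of a $\mV$-functor $f\colon\mC\to\mN$ to a morphism of
$\PrV$ is denoted by $\bar f\colon\mP(\mC)\to\mN$. For $f\colon\mC\to\mD$ in $\Enr_\mV$
let $f_!\colon\mP(\mC)\to\mP(\mD)$ be the extension of $\y f$. For a small full
subcategory $X$ of a module $\mM$ let $\varepsilon\colon\mP(X)\to\mM$ be the extension
of the inclusion.
\end{notation}

Part (2) of the next lemma is a form of \cite[Theorem A]{RZ}. Its classical counterpart
is \cite[Theorem 5.26]{Kelly}.

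\begin{lemma}\label{recognition}
Let $X$ be a small full subcategory of a module $\mM$.
\begin{enumerate}
\item For $z\in X$ the unit $\y z\to\varepsilon^R\varepsilon\y z\simeq\varepsilon^Rz$ is
an equivalence.
\item If $X$ consists of atomic objects and generates $\mM$, then $\varepsilon$ is an
equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in X$ and $P\in\mP(X)$, the functor $\Mor(\y x,-)$ sends the unit at $P$ to the
map
\[
\theta_P\colon\Mor(\y x,P)\to\Mor(x,\varepsilon P).
\]
If $P\in X$, this is an equivalence, because $\y$ and $\varepsilon\y$ are fully faithful.
The functors $\Mor(\y x,-)$ are jointly conservative, so (1) follows.

In (2) the objects $\y x$ and $x$ are both atomic. So $\theta$, being the mate of
$\varepsilon\y x\simeq x$, is a $2$-morphism of $\PrV$. By Remark \ref{generates} it is
invertible, and so the unit is invertible at every $P$. Moreover $\varepsilon^R$ is
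conservative, because $\Mor(\y x,\varepsilon^R(-))\simeq\Mor(x,-)$ and $X$ generates
$\mM$. Hence $\varepsilon$ is an equivalence.
\end{proof}

\begin{notation}
Let $\tu\subset\mV$ be the full subcategory on the tensor unit. For
$\mA,\mB\in\Enr_\mV$ let $\mA\ot\mB\subset\mP(\mA)\ot_\mV\mP(\mB)$ be the full
subcategory on the objects $a\boxtimes b$ with $a\in\mA$ and $b\in\mB$, and likewise for
more factors.
\end{notation}

Lemmas \ref{box} and \ref{recognition} give:

\begin{corollary}\label{tensorP}
The morphisms $\varepsilon\colon\mP(\tu)\to\mV$ and
$\varepsilon\colon\mP(\mA\ot\mB)\to\mP(\mA)\ot_\mV\mP(\mB)$ are equivalences.
\end{corollary}

\subsection{Enriched functors}

\begin{definition}\label{fun}
Let $\mC,\mD\in\Enr_\mV$. The \emph{$\mV$-category of $\mV$-functors}
$\uFun_\mV(\mC,\mD)$ is the full subcategory of the module $\Hom(\mP(\mC),\mP(\mD))$ on
the morphisms that carry $\mC$ into $\mD$. Its underlying $\infty$-category is
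$\Fun_\mV(\mC,\mD)$, so it is small.
\end{definition}

\begin{remark}
This is the usual enrichment, used in \cite[\S\S 2.3, 4.3]{HeineW}: for a target that is
a module, it comes from the objectwise action, and for a full subcategory of a module,
it is obtained by restriction. The next lemma shows that the choice of ambient module
is irrelevant.
\end{remark}

\begin{lemma}\label{ambient}
Let $\mD$ be a small full subcategory of a module $\mN$. Composition with
$\varepsilon\colon\mP(\mD)\to\mN$ identifies $\uFun_\mV(\mC,\mD)$ with the full
subcategory $\mE\subset\Hom(\mP(\mC),\mN)$ on the morphisms that carry $\mC$ into $\mD$.
\end{lemma}

\begin{proof}
For $\mA\in\Enr_\mV$, the space $\Map(\mA,\mE)$ is the space of morphisms
$\mP(\mA)\ot_\mV\mP(\mC)\to\mN$ that carry $\mA\boxtimes\mC$ into $\mD$. By Corollary
\ref{tensorP} this is $\Map(\mA\ot\mC,\mD)$. The same holds with $\mP(\mD)$ in place of
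$\mN$, and the two identifications are compatible with $\varepsilon$. So
$\uFun_\mV(\mC,\mD)\to\mE$ is an equivalence by the Yoneda lemma in $\Enr_\mV$.
\end{proof}

\section{Weighted colimits}

In this section we express the existence and the preservation of weighted colimits in
terms of modules.

\subsection{Weighted colimits in modules}

The following is the standard definition, as in \cite[\S 3.3]{HeineW}.

\begin{definition}
A \emph{small $\mV$-weight} is a pair $(\mJ,W)$ with $\mJ\in\Enr_\mV$ and
$W\in\mP(\mJ)$. A \emph{$W$-weighted cocone} on a $\mV$-functor $d\colon\mJ\to\mC$ is a
morphism $s\colon d_!W\to\y c$ in $\mP(\mC)$, where $c\in\mC$. It is a \emph{colimit
cocone} if $\Mor(s,\y z)$ is an equivalence for all $z\in\mC$. A $\mV$-functor
$f\colon\mC\to\mD$ sends $s$ to the cocone $f_!s$ on $fd$.

A cocone is \emph{$\mH$-weighted} if its weight lies in $\mH$. We say that $\mC$
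\emph{admits $\mH$-weighted colimits} if for all $(\mJ,W)\in\mH$ every
$d\colon\mJ\to\mC$ has a $W$-weighted colimit cocone. We say that $f$ \emph{preserves}
them if it sends $\mH$-weighted colimit cocones to colimit cocones.
\end{definition}

\begin{notation}\label{kappa}
From now on we fix $\kappa$ as in Notation \ref{admissible}, so large that $W$ is
$\kappa$-compact in $\mP(\mJ)$ for all $(\mJ,W)\in\mH$. This is possible because $\mH$ is
a set.
\end{notation}

\begin{definition}
A small full subcategory $X$ of a module $\mM$ is \emph{closed} if $g(W)\in X$ for all
$(\mJ,W)\in\mH$ and all morphisms $g\colon\mP(\mJ)\to\mM$ of $\PrV$ with
$g(\mJ)\subset X$.
\end{definition}

\begin{lemma}\label{key}
Let $Y$ be a closed subcategory of a module $\mN$. Then $Y$ admits $\mH$-weighted
colimits. A $\mV$-functor $f\colon\mC\to Y$ sends an $\mH$-weighted cocone $s$ to a
colimit cocone if and only if $\bar f\colon\mP(\mC)\to\mN$ inverts $s$.
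\end{lemma}

\begin{proof}
Since $\bar f\simeq\varepsilon f_!$, we may assume that $f$ is the identity of $Y$. Let
$s\colon d_!W\to\y c$ be an $\mH$-weighted cocone in $Y$. For $z\in Y$, Lemma
\ref{recognition} (1) gives
\[
\Mor(s,\y z)\simeq\Mor(s,\varepsilon^Rz)\simeq\Mor(\varepsilon s,z).
\]
The target of $\varepsilon s\colon\varepsilon d_!W\to c$ lies in $Y$, and so does the
source, because $Y$ is closed. By the Yoneda lemma in the underlying $\infty$-category
of $Y$, the cocone $s$ is thus a colimit cocone if and only if $\varepsilon s$ is an
equivalence.

Given $d$ and $W$, put $c:=\varepsilon d_!W\in Y$ and let
$s\colon d_!W\to\varepsilon^Rc\simeq\y c$ be adjoint to the identity of $c$. Then
$\varepsilon s$ is the identity, so $s$ is a colimit cocone.
\end{proof}

\subsection{Inverting weighted cocones}

\begin{construction}\label{invert}
Let $\mC\in\Enr_\mV$ and let $\Lambda$ be a set of $\mH$-weighted cocones in $\mC$. Each
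$s\in\Lambda$ is a morphism between $\kappa$-compact objects of $\mP(\mC)$, by Lemma
\ref{compact} and Notation \ref{kappa}. So it classifies a morphism
$\mV[\Delta^1]\to\mP(\mC)$ of $\PrVk$. We form the following pushout in $\PrVk$, which
is also a pushout in $\PrV$:
\begin{equation}\label{pushout}
\begin{tikzcd}
\coprod_{s\in\Lambda}\mV[\Delta^1]\arrow[r]\arrow[d] & \mP(\mC)\arrow[d,"\ell"]\\
\coprod_{s\in\Lambda}\mV[\Delta^0]\arrow[r] & \mP_\Lambda(\mC).
\end{tikzcd}
\end{equation}
\end{construction}

\begin{lemma}\label{local}\leavevmode
\begin{enumerate}
\item The functor $\ell^R$ is fully faithful, and its image consists of the $P$ such
that $\Mor(s,P)$ is an equivalence for all $s\in\Lambda$. The objects $\ell\y c$ generate
$\mP_\Lambda(\mC)$.
\item For every module $\mN$ the functor
$\ell^*\colon\FunL(\mP_\Lambda(\mC),\mN)\to\FunL(\mP(\mC),\mN)$ is fully faithful, and its
image consists of the morphisms that invert $\Lambda$.
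\item If $\Lambda$ consists of colimit cocones, then
$\ell\y\colon\mC\to\mP_\Lambda(\mC)$ is a fully faithful $\mV$-functor.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to right adjoints in \eqref{pushout} exhibits $\ell^R$ as the pullback of the
diagonal $\prod_s\mV\to\prod_s\Fun((\Delta^1)^\op,\mV)$ along
$P\mapsto(\Mor(s,P))_{s}$. The diagonal is fully faithful with image the families of
equivalences. This gives the first claim of (1). The second follows because $\ell^R$ is
conservative. Applying $\FunL(-,\mN)$ to \eqref{pushout} exhibits $\ell^*$ as a pullback
of the diagonal $\prod_s\mN\to\prod_s\Fun(\Delta^1,\mN)$, which gives (2). In (3) the
objects $\y c$ lie in the image of $\ell^R$ by the definition of a colimit cocone. Hence
$\Mor(\ell\y c',\ell\y c)\simeq\Mor(\y c',\ell^R\ell\y c)\simeq\Mor(\y c',\y c)$.
\end{proof}

\begin{notation}\label{PH}
For $\mC\in\Enr_\mV(\mH)$ let $\Lambda_\mC$ be the set of all $\mH$-weighted colimit
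cocones in $\mC$, up to equivalence. Put $\mP_\mH(\mC):=\mP_{\Lambda_\mC}(\mC)$. We
regard $\mC$ as a full subcategory of $\mP_\mH(\mC)$ by Lemma \ref{local} (3).
\end{notation}

\begin{lemma}\label{Cclosed}
For $\mC\in\Enr_\mV(\mH)$ the subcategory $\mC\subset\mP_\mH(\mC)$ is closed.
\end{lemma}

\begin{proof}
A morphism $\mP(\mJ)\to\mP_\mH(\mC)$ carrying $\mJ$ into $\mC$ has the form $\ell d_!$
for some $d\colon\mJ\to\mC$. A colimit cocone $d_!W\to\y c$ is inverted by $\ell$, so
$\ell d_!W\simeq\ell\y c$ lies in $\mC$.
\end{proof}

\section{The monoidal structure}

In this section we carry out the three steps of the introduction and then compute the
internal hom.

\subsection{Marked modules}

\begin{definition}
A \emph{marking} of $\mM\in\PrVk$ is a full subcategory $X\subset\mM^\kappa$. By Lemma
\ref{compact} and Notation \ref{kappa}, the marking $\mM^\kappa$ is closed. Intersections
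of closed markings are closed. So every marking $X$ is contained in a smallest closed
marking $\cl{X}$.
\end{definition}

Let $f\colon(\mM_1,\dots,\mM_n)\to\mN$ be a multimorphism of the $\bE_k$-monoidal
$\infty$-category $\PrVk$. A $\kappa$-compact object $x_i$ of $\mM_i$ is the same as a
nullary operation with target $\mM_i$. So operadic composition yields an object
$f(x_1,\dots,x_n)\in\mN^\kappa$. Composing in all variables but the $i$-th yields a
morphism $\mM_i\to\mN$ of $\PrVk$, since $\bE_k$ has a contractible space of unary
operations.

\begin{lemma}\label{closure}
For all markings $X_i$ of $\mM_i$ we have
$\cl{f(\cl{X_1},\dots,\cl{X_n})}=\cl{f(X_1,\dots,X_n)}$.
\end{lemma}

\begin{proof}
For a morphism $g\colon\mM\to\mN$ of $\PrVk$ and a closed marking $Y$ of $\mN$, the
marking $g^{-1}(Y)\cap\mM^\kappa$ is closed, directly from the definition. Hence
$g(X)\subset Y$ implies $g(\cl{X})\subset Y$. Apply this with
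$Y=\cl{f(X_1,\dots,X_n)}$ to one variable of $f$ after the other.
\end{proof}

\begin{construction}\label{mark}
To an object $(\mM_1,\dots,\mM_n)$ of $(\PrVk)^\ot$ assign the product of the posets of
closed markings of the $\mM_i$. Let a multimorphism $f$ act by
$(X_1,\dots,X_n)\mapsto\cl{f(X_1,\dots,X_n)}$, and let a general morphism act through
its component multimorphisms. By Lemma \ref{closure} this is a functor from the homotopy
category of $(\PrVk)^\ot$ to posets. Let
\[
\Mark_\mH^\ot\to(\PrVk)^\ot
\]
be the cocartesian fibration it classifies. The composite to $\bE_k^\ot$ is a
cocartesian fibration whose fiber over $\langle n\rangle$ is the $n$-th power of the
fiber $\Mark_\mH$ over $\langle1\rangle$. So $\Mark_\mH$ is $\bE_k$-monoidal, and so is
the forgetful functor $\Mark_\mH\to\PrVk$.

Explicitly, an object of $\Mark_\mH$ is a pair $(\mM,X)$ of a module $\mM\in\PrVk$ and a
closed marking. The space of morphisms $(\mM,X)\to(\mN,Y)$ consists of those components
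of $\Map_{\PrVk}(\mM,\mN)$ that carry $X$ into $Y$. The unit is $(\mV,\cl{\tu})$, and
\[
(\mM,X)\ot(\mN,Y)=(\mM\ot_\mV\mN,\cl{X\boxtimes Y}).
\]
\end{construction}

\begin{proposition}\label{markmon}
The $\infty$-category $\Mark_\mH$ is presentably $\bE_k$-monoidal.
\end{proposition}

\begin{proof}
By the description of the mapping spaces, a diagram $(\mM_i,X_i)$ has the colimit
$(\mM,\cl{\bigcup_iu_i(X_i)})$, where $u_i\colon\mM_i\to\mM$ is the colimit cocone in
$\PrVk$. Tensoring with $(\mN,Y)$ preserves this colimit. On modules this is Theorem
\ref{modules}, and by Lemma \ref{closure} the two markings to be compared both equal
$\cl{\bigcup_iu_i(X_i)\boxtimes Y}$. The other variable is treated in the same way.

For presentability consider first $\Mark_\emptyset$, formed with the same $\kappa$, in
which all markings are allowed. Choose a regular $\lambda$ such that $\PrVk$ is
$\lambda$-compactly generated and $\mV$ is a $\lambda$-compact object of it. The objects
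$(\mM,\emptyset)$ with $\mM$ $\lambda$-compact and the object $(\mV,\tu)$ corepresent
the functors
\[
(\mN,Y)\mapsto\Map_{\PrVk}(\mM,\mN)\qquad\text{and}\qquad
(\mN,Y)\mapsto Y^\simeq\subset\Map_{\PrVk}(\mV,\mN).
\]
These are jointly conservative. They preserve $\lambda$-filtered colimits; for the
second this is because a filtered colimit of inclusions of components is the inclusion
of the union of their images. So $\Mark_\emptyset$ is presentable by Lemma \ref{gen}.

Finally, $\Mark_\mH\subset\Mark_\emptyset$ consists of the objects that are local for the
set of morphisms
\[
(\mP(\mJ),\mJ)\to(\mP(\mJ),\mJ\cup\{W\}),\qquad(\mJ,W)\in\mH.
\]
Hence it is presentable \cite[Proposition 5.5.4.15]{HTT}.
\end{proof}

\subsection{Enriched $\infty$-categories as marked modules}

\begin{notation}
Passing to the marked subcategory defines a functor
\[
U\colon\Mark_\mH\to\Enr_\mV(\mH),\qquad(\mM,X)\mapsto X.
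\]
Indeed, $X$ admits $\mH$-weighted colimits by Lemma \ref{key}. If
$g\colon(\mM,X)\to(\mN,Y)$ is a morphism and $s$ is an $\mH$-weighted colimit cocone in
$X$, then $\varepsilon$ inverts $s$ by that lemma. Hence the extension $g\varepsilon$ of
$g|_X$ inverts $s$, and so $g|_X$ sends $s$ to a colimit cocone.

For $\mC$ and $\Lambda$ as in Construction \ref{invert} put
\[
Q(\mC,\Lambda):=(\mP_\Lambda(\mC),\cl{\ell\y(\mC)})\in\Mark_\mH.
\]
For $\mA\in\Enr_\mV$ we call $F(\mA):=Q(\mA,\emptyset)=(\mP(\mA),\cl{\mA})$ the
\emph{free object} on $\mA$.
\end{notation}

\begin{proposition}\label{coreflect}\leavevmode
\begin{enumerate}
\item Restriction along $\ell\y$ identifies $\Map(Q(\mC,\Lambda),(\mN,Y))$ with the
components of $\Map_{\Enr_\mV}(\mC,Y)$ that send $\Lambda$ to colimit cocones. In
particular $\Map(F(\mA),(\mN,Y))\simeq\Map_{\Enr_\mV}(\mA,Y)$.
\item The functor $U$ has a fully faithful left adjoint $L$, given by
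$L(\mC)=(\mP_\mH(\mC),\mC)$.
\item Every $Q(\mC,\Lambda)$ lies in the essential image of $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): By Theorem \ref{yoneda} and Lemma \ref{local}, the morphisms
$\mP_\Lambda(\mC)\to\mN$ of $\PrV$ that carry $\ell\y(\mC)$ into $Y$ are the
$\mV$-functors $f\colon\mC\to Y$ such that $\bar f$ inverts $\Lambda$. By Lemma \ref{key}
the last condition says that $f$ sends $\Lambda$ to colimit cocones. Such morphisms lie
in $\PrVk$ by Lemma \ref{compact}, and they carry $\cl{\ell\y(\mC)}$ into $Y$ by Lemma
\ref{closure}.

(2): Let $\mC\in\Enr_\mV(\mH)$. By (1) the object $Q(\mC,\Lambda_\mC)$ corepresents
$\Map_{\Enr_\mV(\mH)}(\mC,U(-))$. So the left adjoint exists. By Lemma \ref{Cclosed} we
have $Q(\mC,\Lambda_\mC)=(\mP_\mH(\mC),\mC)$, so the unit is an equivalence.

(3): Since $L$ is fully faithful, an object $Z$ lies in its image if and only if
$\Map(Z,-)$ inverts every morphism that $U$ inverts. By (1) this holds for
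$Z=Q(\mC,\Lambda)$.
\end{proof}

\begin{proposition}\label{generation}
There is a set $\mG$ of free objects whose closure under colimits is the essential image
of $L$. In particular $\Enr_\mV(\mH)$ is presentable.
\end{proposition}

\begin{proof}
Since $\Enr_\mV$ is presentable, it has a set of objects $\mA_i$ such that the functors
$\Map(\mA_i,-)$ are jointly conservative. Let $\mG$ consist of the $F(\mA_i)$, and let
$\mE\subset\Mark_\mH$ be its closure under colimits. By Proposition \ref{markmon} and
Lemma \ref{gen}, $\mE$ is presentable and its inclusion has a right adjoint $R$.

By Proposition \ref{coreflect} the image of $L$ is closed under colimits and contains
$\mG$. So it contains $\mE$. Conversely, let $Z$ lie in the image of $L$. The counit
$RZ\to Z$ is inverted by all the functors
$\Map(F(\mA_i),-)\simeq\Map_{\Enr_\mV}(\mA_i,U(-))$, hence by $U$. It is a morphism in
the image of $L$, on which $U$ is an equivalence. So $RZ\simeq Z$ and $Z\in\mE$.
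\end{proof}

\subsection{The tensor product}

\begin{theorem}\label{tensor}
The essential image of $L$ contains the unit of $\Mark_\mH$ and is closed under the
tensor product. Consequently $\Enr_\mV(\mH)$ carries a presentably $\bE_k$-monoidal
structure for which $L$ is $\bE_k$-monoidal.
\end{theorem}

\begin{proof}
By Corollary \ref{tensorP} and Lemma \ref{closure} the unit is $F(\tu)$, and
\[
F(\mA)\ot F(\mB)=(\mP(\mA)\ot_\mV\mP(\mB),\cl{\mA\boxtimes\mB})\simeq F(\mA\ot\mB).
\]
The image of $L$ contains all free objects and is their closure under colimits
(Propositions \ref{coreflect} and \ref{generation}). The tensor product of $\Mark_\mH$
preserves colimits in each variable, so the image is closed under it.

Every operation of $\bE_k$ is homotopic to the unit or to an iterated binary product of
its arguments in some order. So the image is an $\bE_k$-monoidal subcategory
\cite[Proposition 2.2.1.1]{HA}. It is presentable and closed under colimits in
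$\Mark_\mH$, hence presentably $\bE_k$-monoidal.
\end{proof}

We write $\ot_\mH$ for this tensor product. For $\mH=\emptyset$ it is the product
$\mA\ot\mB$ of Corollary \ref{tensorP}.

\begin{remark}\label{independent}
By Lemmas \ref{box}, \ref{compact} and \ref{closure}, the multimorphisms
$(\mC_1,\dots,\mC_n)\to\mD$ of $\Enr_\mV(\mH)$ are exactly the multimorphisms
$(\mP_\mH(\mC_1),\dots,\mP_\mH(\mC_n))\to\mP_\mH(\mD)$ of $\PrV$ that carry
$\mC_1\times\dots\times\mC_n$ into $\mD$. So the monoidal structure does not depend on
$\kappa$.
\end{remark}

\begin{proposition}\label{multi}
For $\mC_1,\dots,\mC_n,\mD\in\Enr_\mV(\mH)$, restriction identifies the space of
morphisms $\mC_1\ot_\mH\dots\ot_\mH\mC_n\to\mD$ of $\Enr_\mV(\mH)$ with the space of
$\mV$-functors $\mC_1\ot\dots\ot\mC_n\to\mD$ that preserve $\mH$-weighted colimits in
each variable.
\end{proposition}

\begin{proof}
Put $\mN:=\mP_\mH(\mD)$. By Corollary \ref{tensorP}, a $\mV$-functor
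$f\colon\mC_1\ot\dots\ot\mC_n\to\mD$ is the same as a morphism
$\bar f\colon\mP(\mC_1)\ot_\mV\dots\ot_\mV\mP(\mC_n)\to\mN$ that carries
$\mC_1\boxtimes\dots\boxtimes\mC_n$ into $\mD$. By Remark \ref{independent} we have to
decide when $\bar f$ descends to the modules $\mP_\mH(\mC_i)$. We do this for one $i$
after the other.

Tensor the pushout \eqref{pushout} for $\mC_i$ with the remaining factors. As in Lemma
\ref{local} (2), the space of descents is empty or contractible. It is nonempty if and
only if for each $s\in\Lambda_{\mC_i}$ the $2$-morphism obtained by inserting $s$ in the
$i$-th variable is invertible. By Lemma \ref{box} and Remark \ref{generates} this means
that $\bar f(c_1\boxtimes\dots\boxtimes s\boxtimes\dots\boxtimes c_n)$ is invertible for
all $c_j\in\mC_j$. By Lemma \ref{key} it says that $f$ preserves $\mH$-weighted colimits
in the $i$-th variable.
\end{proof}

\subsection{The internal hom}

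\begin{notation}
For $\mC,\mD\in\Enr_\mV(\mH)$ let $\uFun^\mH_\mV(\mC,\mD)\subset\uFun_\mV(\mC,\mD)$ be the
full subcategory on the $\mV$-functors that preserve $\mH$-weighted colimits.
\end{notation}

\begin{theorem}\label{closed}
Let $k\ge1$ and $\mC,\mD\in\Enr_\mV(\mH)$. The internal hom from $\mC$ to $\mD$ is
$\uFun^\mH_\mV(\mC,\mD)$. In particular this $\mV$-category admits $\mH$-weighted
colimits.
\end{theorem}

\begin{proof}
By Theorem \ref{tensor} and the adjoint functor theorem an internal hom $[\mC,\mD]$
exists. Put $\mN:=\mP_\mH(\mD)$. Let $\mE\subset\Hom(\mP_\mH(\mC),\mN)$ be the full
subcategory on the morphisms that carry $\mC$ into $\mD$.

The morphism $\ell^*\colon\Hom(\mP_\mH(\mC),\mN)\to\Hom(\mP(\mC),\mN)$ is fully faithful
by Lemma \ref{local}. Being $\mV$-linear, it is also fully faithful as a $\mV$-functor.
It identifies $\mE$ with the morphisms that carry $\mC$ into $\mD$ and invert
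$\Lambda_\mC$. So $\mE\simeq\uFun^\mH_\mV(\mC,\mD)$ by Lemmas \ref{ambient} and
\ref{key}.

Let $\mA\in\Enr_\mV$. The object $F(\mA)$ lies in the image of the fully faithful
monoidal functor $L$. Hence, naturally in $\mA$,
\[
\Map_{\Enr_\mV}(\mA,[\mC,\mD])\simeq\Map(F(\mA),L[\mC,\mD])
\simeq\Map(F(\mA)\ot L(\mC),L(\mD)).
\]
By Lemmas \ref{box}, \ref{compact} and \ref{closure}, the last space is the space of
morphisms $\mP(\mA)\ot_\mV\mP_\mH(\mC)\to\mN$ of $\PrV$ that carry $\mA\boxtimes\mC$ into
$\mD$. By adjunction these are the morphisms $\mP(\mA)\to\Hom(\mP_\mH(\mC),\mN)$ that
carry $\mA$ into $\mE$. By Theorem \ref{yoneda} they form the space
$\Map_{\Enr_\mV}(\mA,\mE)$. The Yoneda lemma in $\Enr_\mV$ gives $[\mC,\mD]\simeq\mE$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Applications}

\subsection{Monoidality of presheaves}

\begin{corollary}\label{presheaves}
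The functor $\mP_\mH\colon\Enr_\mV(\mH)\to\PrV$ is $\bE_k$-monoidal and preserves
colimits. In particular this holds for $\mP\colon\Enr_\mV\to\PrV$.
\end{corollary}

\begin{proof}
It is the composite $\Enr_\mV(\mH)\xrightarrow{L}\Mark_\mH\to\PrVk\subset\PrV$, and each
of these functors has both properties.
\end{proof}

\subsection{Adjoining weighted colimits}

The next result is \cite[Theorem 1.1]{HeineW}.

\begin{corollary}\label{adjoin}
Let $\mC\in\Enr_\mV$ and let $\Lambda$ be a set of $\mH$-weighted cocones in $\mC$. There
are $\widehat\mC\in\Enr_\mV(\mH)$ and a $\mV$-functor $j\colon\mC\to\widehat\mC$ with the
following property. For every $\mD\in\Enr_\mV(\mH)$, restriction along $j$ is an
equivalence from the $\infty$-category of $\mV$-functors $\widehat\mC\to\mD$ preserving
$\mH$-weighted colimits to that of $\mV$-functors $\mC\to\mD$ sending $\Lambda$ to
colimit cocones. If $\Lambda$ consists of colimit cocones, then $j$ is fully faithful.
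\end{corollary}

\begin{proof}
Put $\widehat\mC:=UQ(\mC,\Lambda)$ and $j:=\ell\y$. By Proposition \ref{coreflect} the
counit $L(\widehat\mC)\to Q(\mC,\Lambda)$ is an equivalence, so
$\mP_\mH(\widehat\mC)\simeq\mP_\Lambda(\mC)$. By Lemmas \ref{key} and \ref{local} the two
$\infty$-categories are the full subcategories of $\FunL(\mP_\Lambda(\mC),\mP_\mH(\mD))$
on the morphisms that carry $\widehat\mC$, respectively $j(\mC)$, into $\mD$. These
conditions agree by Lemmas \ref{compact} and \ref{closure}. The last claim is Lemma
\ref{local} (3).
\end{proof}

\begin{remark}
The target $\mD$ may also be large. Choose a regular $\lambda$ exceeding the number of
equivalence classes of objects of each $\mJ$ occurring in $\mH$. Adding colimits
$\lambda$ times enlarges any small full subcategory of $\mD$ to a small one closed under
$\mH$-weighted colimits. So $\mD$ is the filtered union of such subcategories, and the
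corollary applies to each of them.
\end{remark}

\subsection{Changing the weights}

\begin{corollary}\label{change}
For sets of small weights $\mH\subset\mH'$, the inclusion
$\Enr_\mV(\mH')\subset\Enr_\mV(\mH)$ has an $\bE_k$-monoidal left adjoint.
\end{corollary}

\begin{proof}
Choose $\kappa$ for $\mH'$, as Remark \ref{independent} allows. By Lemma \ref{closure},
taking $\mH'$-closures is a natural transformation between the poset-valued functors of
Construction \ref{mark}. So it defines an $\bE_k$-monoidal functor
$\Mark_\mH\to\Mark_{\mH'}$. For $\mC\in\Enr_\mV(\mH)$ this functor sends $L(\mC)$ to the
object $Q(\mC,\Lambda_\mC)$ of $\Mark_{\mH'}$, where $\Lambda_\mC$ is the set of
$\mH$-weighted colimit cocones. By Proposition \ref{coreflect} this object belongs to
$\Enr_\mV(\mH')$ and corepresents $\Map_{\Enr_\mV(\mH)}(\mC,-)$ there.
\end{proof}

\subsection{Arbitrary $\infty$-operads}

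In \cite[\S 4.2]{HeineW} the tensor product is constructed over any small
$\infty$-operad. Our proof extends to this setting.

\begin{notation}
Let $\varphi\colon\mV\to\mV'$ be a morphism of $\Alg(\PrL)$ and $(\mJ,W)$ a small
$\mV$-weight. Base change $\mV'\ot_\mV(-)$ is a functor of $(\infty,2)$-categories. So
the image $\varphi_!\mJ$ of $\mJ$ in $\mV'\ot_\mV\mP(\mJ)$ consists of atomic generators,
and $\mP(\varphi_!\mJ)\simeq\mV'\ot_\mV\mP(\mJ)$ by Lemma \ref{recognition}. The image of
$W$ is thus a $\mV'$-weight on $\varphi_!\mJ$, the \emph{base change} of $(\mJ,W)$.
\end{notation}

\begin{corollary}\label{operads}
Let $\mO$ be a small $\infty$-operad and $(\mV_o)_{o\in\mO}$ an $\mO$-algebra in
$\Alg(\PrL)$. For each color $o$ let $\mH_o$ be a set of small $\mV_o$-weights. Assume
that for every operation $\alpha\colon(o_1,\dots,o_n)\to o$, base change along each of
the induced monoidal functors $\alpha_i\colon\mV_{o_i}\to\mV_o$ carries $\mH_{o_i}$ into
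$\mH_o$. Then the $\infty$-categories $\Enr_{\mV_o}(\mH_o)$ are the fibers of a
presentably $\mO$-monoidal $\infty$-category.
\end{corollary}

\begin{proof}
Choose $\kappa$ as in Notation \ref{kappa} for all colors at once, and so large that all
$\alpha_i$ preserve $\kappa$-compact objects. By \cite[4.8.5.16]{HA} the
$\infty$-categories $\LMod_{\mV_o}(\PrL_\kappa)$ form a presentably $\mO$-monoidal
$\infty$-category, in which $\alpha$ acts by
\[
(\mM_1,\dots,\mM_n)\mapsto
\mV_o\ot_{\mV_{o_1}\ot\dots\ot\mV_{o_n}}(\mM_1\ot\dots\ot\mM_n).
\]
The proof of Theorem \ref{tensor} uses the form of the operations only in Lemmas
\ref{box} and \ref{closure}.

Lemma \ref{box} holds for $\alpha$ by the same argument. Indeed, the displayed functor is
a functor of $(\infty,2)$-categories in each variable, it sends the free modules
$\mV_{o_i}$ to $\mV_o$, and its value is generated by the images of tuples of objects.

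For Lemma \ref{closure}, fix $\kappa$-compact objects in all variables but the $i$-th of
a multimorphism over $\alpha$ with target $\mN$. This gives a $\mV_{o_i}$-linear left
adjoint $g\colon\mM_i\to\alpha_i^*\mN$ that preserves $\kappa$-compact objects. Let $Y$
be an $\mH_o$-closed marking of $\mN$. Let $(\mJ,W)\in\mH_{o_i}$ and let
$d\colon\mP(\mJ)\to\mM_i$ be a morphism with $gd(\mJ)\subset Y$. Then $gd$ extends to a
$\mV_o$-linear morphism $\mP((\alpha_i)_!\mJ)\to\mN$ that carries $(\alpha_i)_!\mJ$ into
$Y$. The base change of $W$ lies in $\mH_o$, so $gd(W)\in Y$. Thus
$g^{-1}(Y)\cap\mM_i^\kappa$ is closed, which is all that the proof of Lemma
\ref{closure} requires.

Construction \ref{mark} now yields an $\mO$-monoidal $\infty$-category of marked modules.
Propositions \ref{markmon}, \ref{coreflect} and \ref{generation} apply to each color.
Every operation preserves colimits in each variable, and by Lemma \ref{recognition} it
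sends free objects to free objects. So it preserves the images of the functors $L$, as
in Theorem \ref{tensor}.
\end{proof}

\end{document}
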